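\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{{\mathbb R}}

\begin{document}

\title{Flexible Polyhedra with Square and Rhombic Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quadrillage is a closed surface glued from unit squares. Dolbilin, Shtan'ko and Shtogrin proved that a quadrillage of the sphere or the torus immersed in $\R^3$ is rigid, and Shtogrin extended this to genus two. We show that rigidity fails in higher genus: an explicit construction yields a flexible immersed quadrillage of every genus $g\ge 12609$. We also treat surfaces glued from unit rhombi, which are known to be rigid when they are immersed spheres. We construct flexible immersed examples of every genus $g\ge1$, so the sphere is the only case in which rigidity holds. For all sufficiently large $g$ we obtain flexible rhombic surfaces without any self-intersections.
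\end{abstract}
\maketitle

\section{Introduction}

Take a supply of unit square plates and hinge them along their sides until no side is left free. The resulting closed surface is called a \emph{quadrillage}. Boundaries of solids built from cubes are the familiar examples. However, the dihedral angles of a quadrillage need not be multiples of $\pi/2$, and five or more squares around a common vertex usually form a mechanism. The present work asks whether the closed surface as a whole can be a mechanism. We ask the same for \emph{rhombic surfaces}, which are glued from rhombi with unit sides and arbitrary angles.

Some restriction on self-intersections is needed, since a doubly covered $1\times2$ rectangle folds along its middle line. The classical rigidity theorems on quadrillages assume that the surface is \emph{immersed}, which means that the faces around each vertex neither overlap nor cut through one another. A stronger requirement is that it be \emph{embedded}, that is, free of all self-intersections.

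\subsection{Prior work}

Bricard's flexible octahedra \cite{bricard} are not immersed. Connelly found first an immersed \cite{connelly76} and then an embedded \cite{connelly77} flexible polyhedron. One of his tools, which we use throughout, is to replace a face by another rigid surface with the same boundary. Steffen gave an embedded example with nine vertices \cite{connelly79,AV}, and Shtogrin gave examples of any genus in which all handles bend \cite{shtogrin15}.

For special faces, the known results point the other way. Dolbilin, Shtan'ko and Shtogrin proved that immersed quadrillages of the sphere \cite{DSS97} and of the torus \cite{DSS99} are rigid, and Shtogrin did the same in genus two \cite{shtogrin99}. The three authors also proved the rigidity of immersed polyhedral spheres with convex centrally symmetric faces \cite{DSS96}, and hence of immersed rhombic spheres. To our knowledge, it has remained open whether these theorems hold in every genus.

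A related line of research concerns dihedral angles. Donoso and O'Rourke \cite{DO} and Biedl et al.\ \cite{biedl} showed that these are multiples of $\pi/2$ in every polyhedron of genus at most two with rectangular faces, and gave counterexamples of genus seven and six. Surfaces with regular faces are studied further in \cite{alevy,GP}.

Flexible tori made of sixteen parallelograms are well known; see \cite[Fig.~30.5]{pak} and the recent studies \cite{MSN,nawratil}. They fail to be immersed, because their faces cross at some vertices.

\subsection{Our contribution}

We show that the rigidity theorem for quadrillages does not extend to arbitrary genus. Flexible immersed quadrillages exist in every genus $g\ge12609$ (Theorem~\ref{thm:squares}). The construction is explicit and can be checked by hand.

For immersed rhombic surfaces we obtain a complete answer: a flexible one of genus $g$ exists if and only if $g\ge1$ (Theorem~\ref{thm:torus}). In large genus we can remove all self-intersections (Theorem~\ref{thm:embedded}). In particular, there are embedded flexible polyhedra whose faces are all centrally symmetric. We do not decide whether an \emph{embedded} quadrillage can be flexible.

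\subsection{Overview}

Section~\ref{sec:prelim} expresses immersion in terms of spherical polygons and recalls the flexible torus of sixteen parallelograms. In Section~\ref{sec:torus} we remove the singular vertices of this torus by attaching eight parallelepipeds.

Squares leave much less freedom. In Section~\ref{sec:squares} we remove the singular vertices at the cost of creating planar holes. We then take several translated copies of the surface and join corresponding holes by right prisms.

Section~\ref{sec:embedded} uses translated copies of Steffen's polyhedron in a similar way. Half of them are turned inside out, and their faces are joined by thin tubes of parallelograms. The routing of these tubes is described in the appendix.

\section{Polyhedral surfaces and their spherical images}\label{sec:prelim}

\subsection{Notations}

A \emph{surface} $X$ is a compact 2-manifold glued from finitely many planar polygons, its faces, together with a continuous map to $\R^3$ which is a congruence on each face. It is \emph{immersed} if the map is locally injective, and \emph{embedded} if the map is injective. It is \emph{closed} if it is connected and has no boundary. Whenever we speak of the genus, the surface is closed and orientable. We write $\chi$ for the Euler characteristic and $e_1,e_2,e_3$ for the unit vectors of the coordinates $x,y,z$.

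A \emph{flexion} is a continuous family $X(t)$ of such maps with $X(0)=X$. The surface is \emph{flexible} if it has a flexion in which the distance between some two points is not constant on any interval around $t=0$.

In quadrillages and rhombic surfaces, faces meet along whole sides. During the constructions we also allow a corner of one face to lie inside a side of another. A \emph{vertex} is a corner of some face, and an \emph{edge} is a segment between consecutive vertices on a side. We call $X$ a \emph{parallelogram surface} (a \emph{rectangle surface}) if its faces can be cut into parallelograms (rectangles) so that all edges have rational length.

\begin{lemma}\label{lem:grid}
Suppose there is a flexible immersed rectangle surface of genus $g$. Then there is a flexible immersed quadrillage of every genus $g'\ge g$. The same holds for parallelogram surfaces and rhombic surfaces, and with ``embedded'' in place of ``immersed''.
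\end{lemma}

\begin{proof}
Scale the surface so that all edge lengths are integers, and cut each parallelogram by its unit grid. The grids match along the edges, which settles $g'=g$.

To raise the genus by one, scale by a further large integer. Deep inside one parallelogram, choose two cells of a row with one cell between them. Erect on them an arch of five cells of the lattice spanned by the grid and the unit normal, and replace the two chosen cells by the rest of the boundary of the arch. The arch moves with the parallelogram.
\end{proof}

\subsection{Spherical image}

The \emph{spherical image} of a point of $X$ is the curve on the unit sphere traced by the directions in which the faces leave that point. It is a closed spherical polygon at an interior point and an open one at a boundary point. A surface is immersed if and only if the spherical images of all its vertices are simple curves.

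We write $(p_1,\dots,p_k)$ for the spherical polygon which joins the directions of the vectors $p_1,\dots,p_k$ by shortest arcs. Two such arcs with a common endpoint have no other common point if they lie on different great circles.

\begin{lemma}\label{lem:open}
Triangulate an immersed (embedded) surface. After a sufficiently small displacement of the vertices it is still immersed (embedded).
\end{lemma}

\begin{proof}
Two triangles intersect only in their common face, which may be empty, if and only if some plane contains this face and strictly separates their remaining vertices. This condition is open. An embedding requires it for all pairs of triangles, and an immersion for all pairs with a common vertex.
\end{proof}

Thus it suffices to check self-intersections of a flexion at $t=0$.

\subsection{Translational torus}\label{sec:translational}

Let $v_1,\dots,v_4\in\R^3$, any three of them linearly independent. The surface $\mathcal T(v_1,\dots,v_4)$ has the sixteen vertices
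\[
-\tfrac12(\varepsilon_1v_1+\varepsilon_2v_2+\varepsilon_3v_3+\varepsilon_4v_4),\qquad \varepsilon\in\{\pm1\}^4 .
\]
For $ij\in\{12,23,34,41\}$ it has four faces \emph{of type $ij$}. They are the parallelograms obtained by varying $\varepsilon_i,\varepsilon_j$ and fixing the other two signs. This surface is the product of two quadrilaterals, hence a torus. The spherical image of the vertex $\varepsilon$ is
\begin{equation}\label{eq:quad}
(\varepsilon_1v_1,\ \varepsilon_2v_2,\ \varepsilon_3v_3,\ \varepsilon_4v_4).
\end{equation}
Every motion of the $v_i$ which preserves their lengths and the angles between cyclically consecutive ones gives a flexion of $\mathcal T$. This remains true if a face is replaced by any surface which is attached along the same boundary and moves rigidly with that face.

\section{Flexible rhombic tori}\label{sec:torus}

Some of the quadrilaterals \eqref{eq:quad} cross themselves. We first describe two moves which change a spherical image, and then use them to remove the crossings.

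\subsection{Attaching parallelepipeds}

Let $V$ be a corner of a parallelogram face $F$ of a closed surface. Let $p,q$ be the directions of the sides of $F$ at $V$, and let $w$ be a direction not parallel to $F$. We cut out of $F$ a parallelogram which has the same corner at $V$ and rational side lengths. We replace it by the other five faces of the parallelepiped over it whose third edge is the unit vector in direction $w$. There are two versions.
\begin{itemize}
\item In a \emph{corner move}, both sides of the removed parallelogram are shorter than the edges at $V$. In the spherical image of $V$, the arc $(p,q)$ becomes $(p,w,q)$.
\item In an \emph{edge move}, the side of $F$ in direction $p$ is a single edge $VV'$, and we remove a narrow strip along all of it. In addition to the change at $V$, the arc $(-p,q)$ at $V'$ becomes $(-p,w,q)$.
\end{itemize}
The move is \emph{admissible at $q$} if the other arc of the spherical image which ends at $q$ does not leave $q$ within the closed angle of the spherical triangle $p,w,q$. We call a corner move \emph{admissible} if it is admissible at $p$ and at $q$. We call an edge move \emph{admissible} if it is admissible at $q$ for both $V$ and $V'$.

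\begin{lemma}\label{lem:move}
All vertices created by an admissible move have simple spherical images.
\end{lemma}

\begin{proof}
Consider a new vertex on an edge of direction $q$. Its spherical image consists of the simple chain $(-q,w,p,q)$ and a half great circle from $q$ to $-q$, which comes from the neighbouring face. The chain lies in the convex lune with vertices $\pm q$ whose sides pass through $p$ and $w$. By admissibility, the half circle meets this lune only in $\pm q$. A new vertex on the edge of direction $p$ is treated in the same way.

A new vertex inside $F$ has the simple spherical image $(-p,w,-q,p,q)$. The remaining four are corners of a parallelepiped.
\end{proof}

\subsection{Construction}

\begin{theorem}\label{thm:torus}
A flexible immersed rhombic surface of genus $g$ exists if and only if $g\ge1$.
\end{theorem}

\begin{proof}
Immersed rhombic spheres are rigid by \cite{DSS96}. By Lemma~\ref{lem:grid} it remains to find a flexible immersed parallelogram surface of genus one. Consider $\mathcal T(a,c,b,d)$ with
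\[
a=e_1,\qquad b=e_2,\qquad c=e_3,\qquad d=(1,1,1)/\sqrt3 .
\]
It is flexible: we turn $a$ and $b$ about $c$ by opposite angles, and move $d$ in their bisecting plane so that its angles with them are preserved.

If $\varepsilon_2\ne\varepsilon_4$, the two halves of \eqref{eq:quad} between $\pm a$ and $\pm b$ lie on opposite sides of the plane $z=0$, so the spherical image is simple. The point reflection in the origin interchanges the vertices with $\varepsilon_2=\varepsilon_4=1$ and those with $\varepsilon_2=\varepsilon_4=-1$. It is therefore enough to treat the former. We denote them by $V_{\varepsilon_1\varepsilon_3}$.

We represent the direction of $(x,y,1)$ by the point $(x,y)$. Then $c=(0,0)$ and $d=(1,1)$. Arcs ending at $\pm a$ become horizontal rays, and arcs ending at $\pm b$ become vertical rays. Put
\[
w_1=(0,2),\qquad w_2=(2,0),\qquad w_3=(1,3),\qquad w_4=(\tfrac12,-1),
\]
and perform the following moves in this order.
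\begin{enumerate}
\item An edge move along $V_{+-}V_{--}$ on the arcs $(\pm a,c)$, with $w=w_1$. The two angles at $c$ are the first and second quadrant, and the other arc at $c$ points down.
\item An edge move along $V_{-+}V_{--}$ on the arcs $(\pm b,c)$, with $w=w_2$. The angles at $c$ are the first and fourth quadrant. The other arc at $c$ points left for $V_{-+}$ and up for $V_{--}$.
\item A corner move at $V_{--}$ on the arc $(c,w_2)$, with $w=w_3$. The other arcs point up at $c$ and down at $w_2$, and neither enters the triangle $c,w_3,w_2$.
\item A corner move at $V_{--}$ on the arc $(-a,d)$, with $w=w_4$. The angle at $-a$ consists of the horizontal rays with $-1\le y\le1$, whereas the other arc is the ray with $y=2$. The angle at $d$ lies between the directions $(-1,0)$ and $(-1,-4)$, whereas the other arc points down.
\end{enumerate}
All four moves are admissible. Each of the four spherical images now consists of two chains with common endpoints:
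\[
\begin{array}{|c|c|c|}
\hline
V_{++} & (a,c,b) & (a,d,b)\\
V_{+-} & (a,w_1,c,-b) & (a,d,-b)\\
V_{-+} & (-a,c,w_2,b) & (-a,d,b)\\
V_{--} & (-a,w_1,c,w_3,w_2,-b) & (-a,w_4,d,-b)\\
\hline
\end{array}
\]
In each row the two chains are simple and disjoint in the $(x,y)$-plane. Together with Lemma~\ref{lem:move}, this shows that the four moves and their reflected copies produce an immersed surface. Each move replaces a disc by a disc which moves with one face of $\mathcal T$. Hence the result is a flexible torus.
\end{proof}

\section{Flexible quadrillages}\label{sec:squares}

We now need right angles in all faces. We first show that certain holes can be closed without losing flexibility. We then build two rigid surfaces with such holes and substitute them for faces of a translational torus.

\subsection{Two-sided holes}

\begin{definition}
A \emph{hole} of a surface is a boundary component which lies in a plane. Let $n$ be a normal of this plane. The hole is \emph{two-sided} if the following holds at each of its vertices: the spherical image, which runs from some $p$ to some $q$, is completed to a simple closed polygon both by $(q,n,p)$ and by $(q,-n,p)$.
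\end{definition}

In other words, the lateral surface of a right prism can be attached to the hole in either direction. The next construction resembles the gluing of copies by a reflection group \cite{davis}. We use translations instead, since they commute in every position of the surface.

\begin{lemma}\label{lem:double}
Let $X(t)$ be a flexion of a connected, orientable, immersed rectangle surface $X$. Let some of its holes be two-sided and be divided into $m$ non-empty classes. Suppose that the holes of class $j$ remain orthogonal to a continuous unit vector $n_j(t)$. Then $X(t)$ extends to a flexion of a connected, orientable, immersed rectangle surface $\widehat X$ with $\chi(\widehat X)=2^m\chi(X)$. Near its boundary, $\widehat X$ consists of $2^m$ translates of a neighbourhood of the remaining boundary components of $X$.
\end{lemma}

\begin{proof}
Take the copies
\[
X_\eta(t)=X(t)+\eta_1n_1(t)+\dots+\eta_mn_m(t),\qquad \eta\in\{0,1\}^m .
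\]
Whenever $\eta$ and $\eta'$ differ only in the $j$-th entry, join each hole of class $j$ in $X_\eta$ to the same hole in $X_{\eta'}$ by the band which it sweeps out under translation along $n_j(t)$. The band consists of rectangles of height one, whose shapes do not depend on $t$. No new vertices arise, and the spherical images along the joined holes are simple by two-sidedness.

The result is connected because the graph of the $m$-cube is connected. It is oriented by giving $X_\eta$ the orientation of $X$ times $(-1)^{\eta_1+\dots+\eta_m}$. The bands are annuli and do not contribute to $\chi$.
\end{proof}

\subsection{A cap for a rhombus}

\begin{lemma}\label{lem:triangle}
Let $T$ be an acute triangle with rational side lengths. There is a connected, orientable, immersed rectangle surface with $\chi=-48$ whose boundary consists of $\partial T$ and fifteen further holes. All sixteen holes are two-sided and parallel to $T$.
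\end{lemma}

\begin{proof}
Since $T$ is acute, it is congruent to a triangle with vertices $\alpha e_1,\beta e_2,\gamma e_3$, where $\alpha,\beta,\gamma>0$. Consider the convex polyhedron
\[
[-1,1]^3+\operatorname{conv}\{\pm\alpha e_1,\pm\beta e_2,\pm\gamma e_3\}.
\]
Its faces are six squares, twelve rectangles with rational sides, and eight disjoint triangles congruent to $T$, which form four parallel pairs. Removing the triangles leaves a rectangle surface with $\chi=-6$.

We claim that its holes are two-sided. Up to signs and a renaming of the axes, it suffices to look at the vertex $(1,1,1+\gamma)$. Its spherical image is $(p,-e_2,-e_1,q)$, and the normal of the hole is $n$, where
\[
p=(\alpha,0,-\gamma),\qquad q=(0,\beta,-\gamma),\qquad n=(1/\alpha,1/\beta,1/\gamma).
\]
All points of this chain other than $p,q$ have negative scalar product with $n$. Hence adding $(q,n,p)$ gives a simple polygon.

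Now add $(q,-n,p)$. Apart from $p$, the arc $(p,-n)$ lies in the region $y<0$, $z<0$. So it misses $(-e_2,-e_1)$, on which $z=0$, and it misses $(-e_1,q)$, on which $y\ge0$. It lies on a different great circle than its neighbours $(p,-e_2)$ and $(q,-n)$. The arc $(q,-n)$ is treated symmetrically, and the claim follows.

Finally, apply Lemma~\ref{lem:double} to the constant flexion, with three of the four pairs of holes as classes.
\end{proof}

The next lemma uses a pyramid with prisms on its faces. Similar junctions occur in the polyhedron of Donoso and O'Rourke \cite{DO}.

\begin{lemma}\label{lem:cap}
Let $R$ be a rhombus with side length $8$ and angle $\pi/3$, and let $n$ be one of its two unit normals. There is a connected, orientable, immersed rectangle surface, called a \emph{cap in direction $n$}, with $\chi=-195$ and the following properties.
\begin{itemize}
\item One boundary component is $\partial R$, and near it the surface is the band $\partial R+[0,1]\,n$.
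\item All other boundary components are two-sided holes, and they have four normal directions.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi$ be the pyramid with base $R+n$ whose apex is the centre of the base plus $\sqrt{33}\,n$. The half-diagonals of $R$ are $4$ and $4\sqrt3$. So the four lateral faces have sides $7,8,9$ and are acute.

Over each of the five faces of $\Pi$, erect outwards the lateral surface of a right prism of height one. Glue these five bands along the edges of $\Pi$. They form a sphere with five holes, so $\chi=-3$. This surface is embedded. Indeed, a point of a band outside $\Pi$ determines its nearest point in the convex set $\Pi$ and the normal of its face.

The free end of the band over the base is $\partial R$. To the free end of each of the other four bands, glue a surface from Lemma~\ref{lem:triangle}. The result is immersed by two-sidedness, and $\chi=-3-4\cdot48=-195$.
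\end{proof}

\subsection{A twisted square}

Our second rigid surface replaces a right angle at one corner of a square by the complementary angle $3\pi/2$. Let $K=[0,8]^2$ in the plane $z=0$.

\begin{lemma}\label{lem:twist}
There is an immersed annulus made of unit squares, called a \emph{twisted square}, which is bounded by $\partial K$ and by a two-sided hole orthogonal to $e_2$. Its spherical images along $\partial K$ are as follows.
\begin{itemize}
\item At the origin the spherical image is $(e_1,-e_2,-e_1,e_2)$.
\item At inner points of the side on the $x$-axis it lies in $z\ge0$, and at inner points of the side on the $y$-axis it lies in $z\le0$.
\item At all other points it is the same as for $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=[-4,4]^2$ in the plane $z=0$. Take the closures of the two L-shaped regions $K\setminus D$ and $D\setminus K$. Take also the surfaces of the boxes
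\[
[1,4]\times[-4,4]\times[0,3]\qquad\text{and}\qquad[-4,1]\times[-4,4]\times[-3,0],
\]
each without its faces in the planes $z=0$ and $y=-4$. Glue the two boxes along their common edge on the line $x=1$, $z=0$. Their other edges in the plane $z=0$ lie on $\partial D$. Glue the part of these edges inside $K$ to $K\setminus D$ and the rest to $D\setminus K$. No other identifications are made; in particular, the wall $x=1$ passes through $D\setminus K$.

The boxes and $K\setminus D$ form a disc, and $D\setminus K$ is attached to it along two disjoint arcs. There are two boundary components, so the result is an annulus. One component is $\partial K$. The other is the closed polygon $C$ in the plane $y=-4$ whose vertices have the $(x,z)$-coordinates
\[
(-4,0),\ (4,0),\ (4,3),\ (1,3),\ (1,-3),\ (-4,-3).
\]
The vertices not on $C$ are three unchanged corners of $K$, five corners with three mutually orthogonal faces, and the following five.
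\[
\begin{array}{|c|l|l|}
\hline
(0,0,0)&(e_1,-e_2,-e_1,e_2)&\text{open}\\
(4,0,0)&(-e_1,-e_2,e_3,e_2,e_1)&\text{open}\\
(0,4,0)&(-e_2,-e_1,-e_3,e_1,e_2)&\text{open}\\
(4,4,0)&(-e_2,e_1,e_2,-e_1,e_3)&\text{closed}\\
(1,4,0)&(e_1,e_2,-e_1,-e_3,-e_2,e_3)&\text{closed}\\
\hline
\end{array}
\]
These spherical images run along the edges of an octahedron without repeating a vertex, so they are simple. The first three rows give the stated behaviour along $\partial K$.

Near $C$ the surface is $C+[0,1]\,e_2$. Attach to $C$, along its left side, a strip of width one in the plane $y=-4$. All sides of $C$ have length at least $3$, so the strip is an immersed annulus of unit squares. At a point of $C$, the spherical image is now a chain $(p,e_2,q)$ closed by an arc of the great circle $y=0$, and is simple. At a point of the new boundary, it is a proper arc of that great circle. Hence the new boundary is a two-sided hole.
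\end{proof}

\subsection{Spherical pentagons with sides $\pi/2$}

Consider the unit vectors
\begin{equation}\label{eq:vectors}
v_1=e_1,\quad v_2=e_2,\quad v_3=\frac{(1,0,1)}{\sqrt2},\quad v_4=\frac{(1,\sqrt2,-1)}{2},\quad v_5=\frac{(0,1,\sqrt2)}{\sqrt3},
\end{equation}
with indices modulo $5$. Consecutive vectors are orthogonal. The scalar products of non-consecutive ones lie in $(0,1)$, and $\langle v_1,v_4\rangle=1/2$.

\begin{lemma}\label{lem:pentagon}
Let $\varepsilon\in\{\pm1\}^5$. In the pentagon $(\varepsilon_1v_1,\dots,\varepsilon_5v_5)$, adjacent sides meet only in their common vertex. The sides $(\varepsilon_iv_i,\varepsilon_{i+1}v_{i+1})$ and $(\varepsilon_{i+2}v_{i+2},\varepsilon_{i+3}v_{i+3})$ meet if and only if $\varepsilon_i=\varepsilon_{i+1}=\varepsilon_{i+2}=\varepsilon_{i+3}$, and then they meet in an inner point of both.
\end{lemma}

\begin{proof}
Suppose that $pv_i+qv_{i+1}=rv_{i+2}+sv_{i+3}$. Taking scalar products with $v_{i+1}$, $v_{i+2}$ and $v_i$ gives
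\[
q=s\langle v_{i+1},v_{i+3}\rangle,\qquad r=p\langle v_i,v_{i+2}\rangle,\qquad p\bigl(1-\langle v_i,v_{i+2}\rangle^2\bigr)=s\langle v_i,v_{i+3}\rangle .
\]
Thus $p,q,r,s$ are all zero, all positive or all negative. In particular, three consecutive vectors are independent, which proves the first claim. A non-trivial relation exists because the four vectors lie in $\R^3$. The two sides meet exactly when there is one with $\varepsilon_ip,\ \varepsilon_{i+1}q,\ \varepsilon_{i+2}r,\ \varepsilon_{i+3}s\ge0$, and the second claim follows.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{thm:squares}
For every $g\ge12609$ there is a flexible immersed quadrillage of genus $g$.
\end{theorem}

\begin{proof}
We start from $\mathcal T(8v_1,8v_2,8v_3,8v_4)$ with the vectors \eqref{eq:vectors}. Its faces of types $12$, $23$ and $34$ are squares. Its faces of type $41$ are rhombi with angle $\pi/3$ and normal $v_5$.

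\emph{The flexion.} The vectors $v_2$, $v_3$ and $u=(1,0,-1)/\sqrt2$ are orthonormal. Keep $v_2,v_3$ fixed and put
\[
v_1(t)=\cos\varphi\,v_3+\sin\varphi\,u,\qquad v_4(t)=\cos\psi\,v_2+\sin\psi\,u,
\]
where $\varphi=\pi/4+t$ and $\psi\in(0,\pi/2)$ is determined by $\sin\varphi\sin\psi=1/2$. For $t=0$ these are the vectors \eqref{eq:vectors}. The four angles between consecutive vectors are constant, whereas the angle $\varphi$ between $v_1$ and $v_3$ varies. So the torus is flexible.

\emph{The caps.} A face of type $41$ is determined by $(\varepsilon_2,\varepsilon_3)$. Replace it by a cap in direction $-\varepsilon_3v_5$. We choose the four caps as images of one of them under translations and point reflections. The spherical image of the vertex $\varepsilon$ becomes the pentagon of Lemma~\ref{lem:pentagon} with $\varepsilon_5=-\varepsilon_3$. It has four equal signs if and only if
\begin{equation}\label{eq:bad}
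\varepsilon_1=\varepsilon_2=\varepsilon_4 .
\end{equation}
At all other vertices the spherical image is simple.

Suppose that \eqref{eq:bad} holds. The four equal signs have the indices $1,2,3,4$ or $4,5,1,2$. So the chain
\[
\Gamma=(\varepsilon_2v_2,\ \varepsilon_3v_3,\ \varepsilon_4v_4,\ \varepsilon_5v_5,\ \varepsilon_1v_1)
\]
is simple, and it crosses the remaining side $(\varepsilon_1v_1,\varepsilon_2v_2)$ in an inner point. That side lies on the great circle $z=0$. The $z$-coordinates of the three inner vertices of $\Gamma$ have the signs $\varepsilon_3,-\varepsilon_4,-\varepsilon_3$, which change exactly once. Hence $\Gamma$ meets this great circle only in its endpoints and in the crossing point. It follows that $\Gamma$ and the complementary arc, of length $3\pi/2$, form a simple polygon.

\emph{The twisted squares.} A face of type $12$ is determined by $(\varepsilon_3,\varepsilon_4)$ and has exactly one vertex satisfying \eqref{eq:bad}. Replace it by a twisted square with origin at this vertex and with coordinate vectors $\varepsilon_4e_1,\varepsilon_4e_2,\varepsilon_3e_3$. By the previous paragraph, all sixteen vertices of the torus now have simple spherical images.

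We must also check the two sides of this face which contain the chosen vertex. Across the side parallel to $v_1$ lies a cap, which leaves in direction $-\varepsilon_3v_5$. Across the side parallel to $v_2$ lies a square, which leaves in direction $\varepsilon_3v_3$. In the coordinates of the twisted square, these directions have $z<0$ and $z>0$, respectively. By Lemma~\ref{lem:twist}, the twisted square leaves these sides within $z\ge0$ and $z\le0$, respectively. So the spherical images are simple there too.

\emph{Closing the holes.} We have obtained a flexible, connected, orientable, immersed rectangle surface $X$. Eight discs of the torus were replaced by four annuli and four caps, so
\[
\chi(X)=-8-4\cdot195=-788 .
\]
All boundary components of $X$ are two-sided holes. Those of the twisted squares remain orthogonal to $v_2$. The four caps undergo the same rotation, so their holes remain orthogonal to four moving unit vectors. Lemma~\ref{lem:double} with $m=5$ gives a flexible immersed closed rectangle surface with $\chi=-32\cdot788=-25216$. Its genus is $12609$, and Lemma~\ref{lem:grid} completes the proof.
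\end{proof}

\section{Embedded rhombic surfaces}\label{sec:embedded}

In this section we start from an embedded flexible polyhedron and eliminate its triangular faces in pairs. Here $X$ denotes an embedded surface without boundary, possibly disconnected. Its faces are triangles and parallelograms, and all its edges have rational length. We write $U$ for the unbounded component of $\R^3\setminus X$.

\subsection{Sweeps and lids}

Fix a triangle $\Delta$ with rational sides. We regard its plane as horizontal and choose one of the two normal directions as upward.

\begin{definition}
Let $\lambda>0$ be rational. A face $L$ of $X$ is a \emph{$\Delta$-lid of ratio $\lambda$} in either of the following cases.
\begin{itemize}
\item $L$ is a translate of $\lambda\Delta$, and all points sufficiently close to $L$ and strictly above its plane lie in $U$. We say that $L$ \emph{faces up}.
\item $L$ is a translate of $-\lambda\Delta$, and all points sufficiently close to $L$ and strictly below its plane lie in $U$. We say that $L$ \emph{faces down}.
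\end{itemize}
\end{definition}

Take triangles with disjoint interiors which lie on $X$ in one horizontal plane. Translate them along polygonal paths which are all strictly ascending or all strictly descending, and are parametrized by the height. Suppose that after the start the triangles are disjoint from $X$ and from each other. A \emph{sweep} replaces each triangle by the tube traced by its boundary, closed by the triangle in its final position. The new surface is embedded, and the tubes consist of parallelograms.

We may always assume that the new edges have rational length. Indeed, each segment of a path can be broken, arbitrarily close to its midpoint, into two segments of equal rational length. By Lemma~\ref{lem:open} this creates no intersections.

A face of $X$ need not be a lid, since its neighbours may overhang it. The following lemma deals with this.

\begin{lemma}\label{lem:start}
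Let $F$ be a triangular face of $X$, and choose one of its two sides. By a sweep into this side, arbitrarily close to $F$, the face can be replaced by parallelograms and three disjoint translates of $F/3$ at the ends of three tubes.
\end{lemma}

\begin{proof}
Use affine coordinates with $F=\{x\ge0,\ y\ge0,\ x+y\le3\}$. For small $s\ge0$ consider the triangles
\begin{align*}
T_1(s)&=\{x\ge s,\ y\ge s,\ x+y\le1+2s\},\\
T_2(s)&=\{x\ge1-3s,\ y\ge6s,\ x+y\le2+3s\},\\
T_3(s)&=\{x\ge2-2s,\ y\ge s,\ x+y\le3-s\}.
\end{align*}
They are translates of $F/3$. For $s=0$ they form a row along one edge of $F$, and the rest of $F$ consists of two parallelograms.

For small $s>0$ they are disjoint. A point of $T_2$ has $x+y\ge1+3s$ and is not in $T_1$, while a common point of $T_2$ and $T_3$ would have $x+y\ge2+4s$. Moreover, their distance from $\partial F$ is at least a constant times $s$.

Lift $T_j(s)$ to the height $\delta s$ on the chosen side. For small $\delta$, the lifted triangles lie in an arbitrarily flat tetrahedron with base $F$ and apex over its centroid. Such a tetrahedron meets $X$ only in $F$.
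\end{proof}

\begin{proposition}\label{prop:join}
Consider a finite set of pairwise disjoint faces of $X$, consisting of $\Delta$-lids and $(-\Delta)$-lids. Suppose that the ratios of the two kinds have the same positive sum. Then these faces can be replaced by a parallelogram surface $S$ with the same boundary, so that the following hold.
\begin{itemize}
\item The new surface is embedded, and $S$ lies in the union of $U$ and the given lids.
\item Some component of $S$ joins a given $\Delta$-lid to a given $(-\Delta)$-lid.
\item Every lid of $X$ which is disjoint from the given ones, for any triangle, remains a lid.
\end{itemize}
\end{proposition}

The proof splits the lids into many small ones, leads these through $U$ to a plane above $X$, and joins them there in pairs. The details are given in the appendix.

\subsection{Existence}

We use the following known fact. Steffen's polyhedron is an embedded flexible sphere with fourteen triangular faces and integer edge lengths \cite{connelly79,AV}.

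\begin{theorem}\label{thm:embedded}
For every sufficiently large $g$ there is a flexible embedded rhombic surface of genus~$g$.
\end{theorem}

\begin{proof}
Let $P$ be Steffen's polyhedron. Let its face $F_i$ move by the rigid motions $x\mapsto R_i(t)x+b_i(t)$, where $R_i(0)$ is the identity and $b_i(0)=0$.

\emph{Two modifications of $P$.} Apply Lemma~\ref{lem:start} to all faces of $P$ on the outer side, and call the result $P^+$. To define $P^-$, choose a generic ray which meets $P$ only in its starting point, an inner point of a face. Apply Lemma~\ref{lem:start} to all faces on the inner side. Since the row of three triangles may be placed along any edge of a face, we can arrange that the ray starts inside a parallelogram.

Cut out a small parallelogram around the starting point. Enclose the surface in a large parallelepiped with edges parallel to the ray and to the sides of the small parallelogram. Join the opening to the boundary of the parallelepiped by a tube along the ray, and cut out the far end of the tube. All lengths can be chosen rational. The result is an embedded sphere $P^-$, for which the former inner side belongs to the unbounded component of the complement. We regard the tube and the parallelepiped as parts of the face from which the ray starts.

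Take the outer normal of $F_i$ as the upward direction. Then $F_i$ gives rise to three $F_i$-lids of $P^+$, facing up, and to three $(-F_i)$-lids of $P^-$, facing down. All of them have ratio $1/3$.

\emph{Joining the copies.} Let $w$ be a vector longer than the diameter of $P^+\cup P^-$, and put $w_i=2^iw$. For $\eta\in\{0,1\}^{14}$, let $P_\eta$ be the translate by $\sum_k\eta_kw_k$ of $P^+$ if $\sum_k\eta_k$ is even, and of $P^-$ otherwise. These spheres lie in disjoint slabs, so all their lids are lids of their union.

Let $\eta$ and $\eta'$ differ only in the $i$-th entry. Apply Proposition~\ref{prop:join} to the six lids which come from $F_i$ in $P_\eta$ and $P_{\eta'}$, and call the new piece $S_{\eta\eta'}$. Doing this for all such pairs in turn removes all triangles. We obtain a connected embedded parallelogram surface.

\emph{The flexion.} Move all parts of $P_\eta$ which come from $F_i$ by
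\begin{equation}\label{eq:motion}
x\ \longmapsto\ R_i(t)x+b_i(t)+\sum_k\eta_k\bigl(R_k(t)-R_i(t)\bigr)w_k .
\end{equation}
On the original edges of the copy, this is the flexion of $P$ followed by the translation $\sum_k\eta_kR_k(t)w_k$. Hence the parts stay attached to each other. The term with $k=i$ vanishes, so \eqref{eq:motion} does not depend on $\eta_i$. The whole boundary of $S_{\eta\eta'}$ therefore undergoes a single rigid motion, and we move $S_{\eta\eta'}$ by that motion.

The distances between the original vertices of a copy change as they do in $P$. So the surface is flexible, and Lemma~\ref{lem:grid} applies.
\end{proof}

\section{Conclusion}

The rigidity of immersed surfaces with square or rhombic faces is a phenomenon of low genus. For rhombi it ends at the torus, and in large genus it fails even for embedded surfaces. For squares, the least genus of a flexible immersed example lies between $3$ and $12609$. We have not tried to optimize the upper bound.

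It remains open whether an embedded quadrillage can be flexible. The method of Section~\ref{sec:embedded} does not apply directly. A strip of rectangles joined along parallel edges stays between two planes orthogonal to these edges, so it cannot follow an arbitrary path.

\appendix
\section{Proof of Proposition~\ref{prop:join}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

For a positive integer $N$, let $d$ be the diameter of $\Delta/N$. We call a set of translates of $\pm\Delta/N$ in a horizontal plane \emph{sparse} if their centroids are more than $10d$ apart. Two such triangles are disjoint as soon as their centroids are more than $2d$ apart. The closed discs of radius $2d$ about the centroids of a sparse set are disjoint, so they do not disconnect an open convex set containing them. Hence one triangle can be moved around the members of a sparse set without touching them.

\begin{lemma}\label{lem:split}
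Let $L$ be a $\Delta$-lid of ratio $\lambda$, let $W$ be a neighbourhood of $L$, and let $h>0$ be sufficiently small. Let $D$ be a disc in the interior of $L$, and let $N$ be sufficiently large with $\lambda N$ an integer. Then a sweep inside $W$ replaces $L$ by parallelograms and a sparse set of $\lambda N$ $\Delta$-lids of ratio $1/N$. These lie at distance $h$ from the plane of $L$ and project into $D$.
\end{lemma}

\begin{proof}
Suppose that $L$ faces up. Choose an open convex neighbourhood $\Omega$ of $L$ in its plane, and $h$, so small that $\Omega\times(0,h]\subset W\cap U$. The disc $D$ contains sparse sets whose size is of order $N^2$. So for large $N$ we can choose $\lambda N$ sparse target positions in it.

Cut $L$ into parallelograms and a row of $\lambda N$ translates of $\Delta/N$ along one edge. During the first part of the sweep, stretch the row slightly so that its triangles become disjoint. Then move the triangles one at a time, while the others rise vertically. Each first slides out of the row, parallel to another of its edges, over a distance of order $1/N$. It then travels within $\Omega$ to its target, passing around the other target positions.
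\end{proof}

To reverse the direction of a sweep we use the following solid. Let a triangle have the vertices $0,a,a+b$, and let $u$ be a positive multiple of $b-a$ of rational length. The convex hexagon
\[
0,\quad a,\quad a+b,\quad a+b+u,\quad b+u,\quad u
\]
has two dissections. The first consists of the given triangle, a disjoint point-reflected copy of it, and the parallelogram spanned by $a+b$ and $u$. The second consists of three parallelograms, each spanned by two of $a,b,u$. A \emph{bridge} is a right prism of rational height over this hexagon, with one base dissected in the first way and the other in the second. Apart from the two triangles, all its faces are parallelograms.

\begin{lemma}\label{lem:transport}
Let $H$ be a horizontal plane with no point of $X$ above it, and let $L$ be a $\Delta$-lid of ratio $\lambda$ below $H$. Let $\gamma$ be a simple polygonal path without horizontal segments. Suppose that it starts at an inner point of $L$, otherwise lies in $U$, and ends where it first reaches $H$. Let $W$ be a neighbourhood of $L\cup\gamma$. Then sweeps and bridges inside $W$ replace $L$ by a disc made of parallelograms and $\Delta$-lids. These lids are disjoint, lie in $H$ and face up, and their ratios sum to $\lambda$. The rest of the disc lies below $H$.
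\end{lemma}

\begin{proof}
We use induction on the number of turning points of $\gamma$, that is, of local extrema of the height at its inner vertices. By Lemma~\ref{lem:split}, replace $L$ by a sparse set of small lids, arbitrarily close to a point of $\gamma$ shortly after its start. Sweep this set as a whole along $\gamma$. If there is no turning point, we reach $H$ and are done.

Otherwise we stop at the first turning point $y$. Suppose that it is a maximum; the other case is symmetric. Put a thin bridge with $|u|\le d$ on top of each lid, and delete the common triangle. The hexagons have diameter at most $3d$, so the bridges are disjoint. The second triangle of each bridge is a $\Delta$-lid facing down. Denote these lids by $L_1,\dots,L_k$.

We claim that each $L_j$ is joined to $H$ by a path as in the lemma, inside $W$ and with one turning point fewer. Before the construction, fix a ball $B\subset W\cap U$ about $y$ which meets only the two segments of $\gamma$ at $y$. Fix also a point $y'$ on the descending segment, very close to $y$. If the set of lids is small enough, the bridges lie in $B$, and the part of $\gamma$ from $y'$ onwards misses all tubes and bridges.

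Inside $B$ the tubes are parallel to the ascending segment. They cut a horizontal section of $B$ just below $y$ in disjoint triangles, which do not disconnect it. So we can descend from $L_j$ to this section, move within it, and then descend to $y'$ parallel to the tubes. Tilting the horizontal part slightly makes this path strictly descending. From $y'$ we follow $\gamma$. This proves the claim.

A small perturbation makes the $k$ paths $\gamma_j$ simple and pairwise disjoint. We apply the induction hypothesis in disjoint neighbourhoods of the sets $L_j\cup\gamma_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:join}]
Choose a horizontal plane $H$ above $X$. Since $U$ is connected, the given lids can be joined to $H$ by paths in general position. These paths are disjoint and satisfy the assumptions of Lemma~\ref{lem:transport}. Applying that lemma to $\Delta$ and to $-\Delta$, we obtain lids in $H$ which all face up. The ratios of the two kinds still have the same sum.

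Apply Lemma~\ref{lem:split} to all of them, with a common $h$ and a common large $N$. This gives a sparse set with equally many translates of $\Delta/N$ and of $-\Delta/N$. They lie in one plane, and the half-space above it is empty. Group them into pairs with one triangle of each kind.

For each pair choose a hexagon of a bridge, with $u$ long. Place these hexagons far from each other and from the lids, so that their triangles and the lids together form a sparse set. By one more sweep, move the lids one at a time to positions vertically above these triangles. Then put a bridge on each pair and delete the two common triangles.

All triangles arising from the given lids have now disappeared, and each of the last bridges joins the two kinds. Every step removed from $U$ balls attached to the surface along one or two discs. The rest of the boundary of such a ball is a disc or an annulus, so it is connected. Hence what remains of $U$ is connected, and it is the new unbounded component. The removed balls keep a positive distance from every lid disjoint from the given ones. These faces therefore remain lids.
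\end{proof}

\end{document}
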